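# A short evaluation of the 10j 2-symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baratin and Freidel built a four-dimensional state sum from the representations of the Euclidean 2-group. They expressed its simplex weight, the 10j 2-symbol, through the volume and dihedral angles of a Euclidean 4-simplex. We give a short, self-contained proof of their formula. Once the plane normal to each triangle is identified with $\mathbb C$, a 2-intertwiner becomes a monomial in the normal directions of the vertices of its tetrahedron. One determinant then gives all ten dihedral angles with their signs. The flatness equations of the original proof, and their reduction to three dimensions, are not needed. The same coordinates also give the hexagon identity.

## 1 Introduction

This paper concerns the calculation that identifies two state sum models in four dimensions, one defined by Euclidean geometry and the other by a 2-category.

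The geometric model arose in [2] from writing Feynman amplitudes in terms of distances, and is related after gauge-fixing to Korepanov's invariant [8]. The edges of a closed triangulated 4-manifold $\Delta$ carry lengths $l_e>0$, and its triangles carry spins $s_t\in\mathbb Z$. The weight of a labeling is

$$
W_\Delta=\prod_t 2A_t\ \prod_\sigma\frac{\cos\big(\sum_{t\subset\sigma}s_t\phi_t^\sigma\big)}{V_\sigma}.\tag{1}
$$

Here $A_t$ is the area of $t$, $V_\sigma$ is $4!$ times the volume of the 4-simplex $\sigma$, and $\phi_t^\sigma$ is its interior dihedral angle at $t$.

The categorical model follows proposals of Barrett and Mackaay [4] and of Crane and Sheppeard [5], and uses the representation theory developed in [6]. Its simplex weight is a trace of five 2-intertwiners of the Euclidean 2-group. The main result of Baratin and Freidel [1], announced in [7], evaluates this trace and recovers (1).

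The proof in [1] first reduces the trace to a product of ten $\mathrm U(1)$ phases. Most of the work lies in identifying their angles. Auxiliary rotations are introduced to account for permutations of the vertices, and the angles are shown to satisfy an $\mathrm{SO}(4)$ flatness equation at each edge. These equations are solved by projecting to three dimensions and applying a result of [3]. A remaining sign must then be matched with the orientation of the simplex. Asante, Dittrich, Girelli, Riello and Tsimiklis [9] later reached the same amplitude from a different starting point, using boundary states of a lattice higher gauge theory.

We keep the factorization over triangles, but evaluate each 2-intertwiner before taking the trace. Lemma 1 expresses it through the direction in which each vertex is seen from the opposite face. Two tetrahedra sharing a triangle then contribute a ratio of two unit complex numbers, and the angle between these numbers is the dihedral angle by definition. No equations have to be solved, and all ten triangles are treated at once.

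The tools are familiar. Reading a spin phase from a transverse direction is standard for helicity states [11]. Rotations of the normal plane by a dihedral angle, with signs governed by orientation, appear in the spin foam asymptotics of Barrett et al. [10]. The change of measure is a form of Wishart's computation [12] and is also given in [3]; we include its short proof. Our contribution is Lemma 1 and the direct evaluation that it allows.

Section 2 recalls the definitions of [1]. Section 3.1 states the theorem, Section 3.2 proves it, and Section 3.3 deduces (1) and the hexagon identity. Section 4 gives a brief outlook.

## 2 Labeled triangulations

This section contains only definitions. The vertices of the triangulation are totally ordered. A *placement* of a simplex assigns points $p_a\in\mathbb R^4$ to its vertices, up to a common translation. Its edge vectors are $x_{ab}=p_b-p_a$. Placements are assumed nondegenerate, which excludes only a set of measure zero.

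Let $e_1,\dots,e_4$ be the standard basis. We write $\mathbb R^3$ for the oriented span of $e_1,e_2,e_3$, and $\mathrm{SO}(3)$ for the stabilizer of $e_4$. The rotation $h_\theta\in\mathrm U(1)$ fixes $e_1,e_2$ and acts on the last two coordinates of a vector $y$ by

$$
y_3+iy_4\longmapsto e^{i\theta}(y_3+iy_4).
$$

### 2.1 Representations on edges

The label $l>0$ stands for the irreducible representation of the Euclidean 2-group given by the sphere of radius $l$ in $\mathbb R^4$. This sphere carries the measure

$$
d^3_lx=\pi^{-1}\,\delta(|x|^2-l^2)\,d^4x .
$$

### 2.2 1-Intertwiners on triangles

Let $t=[abc]$ with $a<b<c$. The placements of $t$ with prescribed edge lengths form an $\mathrm{SO}(4)$-orbit $T$, with measure

$$
d\mu_T=d^3_{l_{ab}}x_{ab}\;d^3_{l_{bc}}x_{bc}\;d^3_{l_{ac}}x_{ac}\;\delta^4(x_{ab}+x_{bc}-x_{ac}).
$$

In the *reference position*, $x_{ab}$ is a positive multiple of $e_1$, and $x_{ac}$ lies in the plane $(e_1,e_2)$ with positive second coordinate. A *frame* of a placed triangle is an element of $\mathrm{SO}(4)$ that carries the reference position to it. Any two frames differ by right multiplication by some $h_\theta$.

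The irreducible 1-intertwiner of spin $s$ is an equivariant line bundle over $T$. A rotation $g$ acts from the reference fiber by multiplication by $\Phi^s(g)$. Here $\Phi^s$ is any measurable, nowhere vanishing function on $\mathrm{SO}(4)$ with $\Phi^s(1)=1$ and

$$
\Phi^s(gh_\theta)=e^{is\theta}\,\Phi^s(g).\tag{2}
$$

### 2.3 2-Intertwiners on tetrahedra

Consider a tetrahedron with ordered vertices $1<2<3<4$. Its reference placement $\tau^o$ has $[123]$ in reference position, and $(x_{12},x_{13},x_{14})$ is a positive basis of $\mathbb R^3$. Each face $t$ of $\tau^o$ has a unique frame $k_t$ in $\mathrm{SO}(3)$. Every placement with the same lengths is $g\tau^o$ for a unique $g\in\mathrm{SO}(4)$. At that placement, the normalized 2-intertwiner is multiplication by

$$
m=\frac{\Phi^{s_{124}}(gk_{124})\;\Phi^{s_{234}}(gk_{234})}{\Phi^{s_{123}}(gk_{123})\;\Phi^{s_{134}}(gk_{134})}.
$$

The dual 2-intertwiner $\bar m$ is the reciprocal expression, with $g$ and $k_t$ computed from the flipped reference placement $h_\pi\tau^o$.

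One notation covers both cases. For an *oriented* tetrahedron $\tau$, put $m_\tau=m$ if the increasing order of the vertices gives its orientation, and $m_\tau=\bar m$ otherwise. Since $h_\pi$ restricts to a reflection of $\mathbb R^3$, the reference placement used for $m_\tau$ is in both cases positively oriented in $\mathbb R^3$.

For a face $t=[abc]$ with $a<b<c$ and opposite vertex $v$, define

$$
\epsilon(t,\tau)=\begin{cases}+1&\text{if }(a,b,c,v)\text{ gives the orientation of }\tau,\\-1&\text{otherwise.}\end{cases}
$$

The permutations $(1234)$ and $(1342)$ are even, while $(1243)$ and $(2341)$ are odd. The two definitions therefore read

$$
m_\tau=\prod_{t\subset\tau}\Phi^{s_t}(gk_t)^{-\epsilon(t,\tau)}.\tag{3}
$$

## 3 10j 2-symbols

### 3.1 Definition

Let $\sigma=[12345]$ have its standard orientation. Its five tetrahedra perform the cycle of five flips between the triangulations of a pentagon. At a placement $p$, let $M_p$ be the composite of their 2-intertwiners, with duals used as the boundary orientation requires. All fibers are lines, so

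$$
\operatorname{Tr}M_p=m_{2345}\,\bar m_{1345}\,m_{1245}\,\bar m_{1235}\,m_{1234}=\prod_{\tau\subset\partial\sigma}m_\tau .\tag{4}
$$

In [1] this trace is integrated against the spherical measures of the five sides of the pentagon and the delta function that closes it. The 10j 2-symbol is the density of the result with respect to $\kappa\prod dl^2$ on the five diagonals, where $\kappa$ is a normalizing constant. With $p_1=0$, this is

$$
\{l,s\}=\frac1{\kappa\pi^5}\int d^4p_2\cdots d^4p_5\ \prod_{a<b}\delta\big(|x_{ab}|^2-l_{ab}^2\big)\ \operatorname{Tr}M_p .\tag{5}
$$

Thus $\kappa\pi^5\{l,s\}$ is the density of the image of the measure $\operatorname{Tr}M_p\,d^4p_2\cdots d^4p_5$ under the map to the ten squared lengths. It vanishes for lengths that admit no placement.

**Theorem** (Baratin–Freidel). *For all integer spins, and all lengths that define a nondegenerate Euclidean 4-simplex,*

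$$
\{l,s\}=\frac1{32\pi\kappa}\;(-1)^{\sum_ts_t}\;\frac{\cos\big(\sum_ts_t\phi_t\big)}{V}.\tag{6}
$$

The constant $\kappa$ is a convention, for which the arXiv text of [1] quotes both $\pi^4/2^6$ and $\pi^9/2^6$. Our proof keeps it arbitrary. The value that gives exactly the formula stated in [1] is $\kappa=1/(32\pi)$.

### 3.2 Explicit computation

Write $\eta=\pm1$ for the orientation of the placement, so that $\det(x_{12},x_{13},x_{14},x_{15})=\eta V$.

#### 3.2.1 The measure

We add the vertices one at a time. Let $V_j$ be $j!$ times the volume of the simplex $p_1\dots p_{j+1}$, with $V_0=1$. For $1\le k\le4$, write $p_{k+1}=y+\rho\,\omega$. Here $y$ lies in the span of $p_2,\dots,p_k$, the unit vector $\omega\in S^{4-k}$ is normal to that span, and $\rho=V_k/V_{k-1}$. Then

$$
d^4p_{k+1}=\rho^{4-k}\,d^{k-1}y\,d\rho\,d\omega .
$$

The new squared lengths $r_a=|p_{k+1}-p_a|^2$ satisfy

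$$
r_1=|y|^2+\rho^2,\qquad r_a-r_1=|p_a|^2-2\,p_a\cdot y\quad(2\le a\le k).
$$

These equations determine $y$ and then $\rho$, and the Jacobian of $(y,\rho)\mapsto r$ has absolute value $2^kV_{k-1}\rho$. Hence

$$
d^4p_{k+1}=c_k\,d\omega\,dr_1\cdots dr_k,\qquad (c_1,c_2,c_3,c_4)=\Big(\frac{V_1^2}{2},\ \frac{V_2}{4V_1^2},\ \frac1{8V_2},\ \frac1{16V_4}\Big).\tag{7}
$$

The first three spheres have volumes $2\pi^2$, $4\pi$ and $2\pi$. The last consists of two points, one for each $\eta$. For integrands that depend only on the lengths and on $\eta$, multiplication gives

$$
d^4p_2\,d^4p_3=2\pi^3A_{123}\prod_{a<b\le3}dl_{ab}^2,\qquad d^4p_2\cdots d^4p_5=\frac{\pi^4}{64\,V}\sum_{\eta=\pm1}\ \prod_{a<b\le5}dl_{ab}^2 .\tag{8}
$$

#### 3.2.2 The trace

Choose any frame $f_t$ for each placed triangle $t=[abc]$. For a further vertex $v$, let $y=f_t^{-1}x_{av}$ and put

$$
z_t(v)=y_3+iy_4,\qquad u_t(v)=\frac{z_t(v)}{|z_t(v)|}.
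$$

The complex number $z_t(v)$ is the projection of $v$ onto the plane normal to $t$.

**Lemma 1.** *For every placement of an oriented tetrahedron $\tau$,*

$$
m_\tau=\prod_{t\subset\tau}\Big[\Phi^{s_t}(f_t)\,\big(\epsilon\,u_t(v)\big)^{s_t}\Big]^{-\epsilon},\tag{9}
$$

*where in each factor $\epsilon=\epsilon(t,\tau)$ and $v$ is the vertex opposite to $t$.*

*Proof.* The rotation $gk_t$ in (3) is a frame of $t$, so $gk_t=f_th_\alpha$ for some $\alpha$. Its inverse $k_t^{-1}g^{-1}$ moves $\tau$ to a positively oriented tetrahedron in $\mathbb R^3$ whose face $t$ is in reference position. In that position, the third coordinate of $x_{av}$ has sign $\epsilon$, and the fourth is zero. Thus $e^{-i\alpha}z_t(v)$ is real with sign $\epsilon$, which means $e^{i\alpha}=\epsilon\,u_t(v)$. Substitute this into (2) and (3). ∎

Now fix a triangle $t=[abc]$ of $\sigma$. Name the other two vertices $v,w$ so that $(a,b,c,v,w)$ gives the orientation of $\sigma$. The boundary of $\sigma$ contains the terms

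$$
(a,b,c,v)-(a,b,c,w).
$$

So $\epsilon=+1$ in the tetrahedron containing $v$, and $\epsilon=-1$ in the one containing $w$. When we insert (9) into (4), the two factors $\Phi^{s_t}(f_t)$ cancel, leaving

$$
\operatorname{Tr}M_p=\prod_t\Big(-\frac{u_t(w)}{u_t(v)}\Big)^{s_t}.\tag{10}
$$

#### 3.2.3 Relation to dihedral angles

By definition, $\phi_t\in(0,\pi)$ is the angle between the normal projections $z_t(v)$ and $z_t(w)$. Only the sense of the rotation from one to the other remains to be found.

The signed volume of a simplex is alternating in its vertices, and its matrix is block triangular in the frame $f_t$. Therefore

$$
\eta V=\det(x_{ab},x_{ac},x_{av},x_{aw})=2A_t\,\operatorname{Im}\big(\overline{z_t(v)}\,z_t(w)\big).\tag{11}
$$

It follows that $u_t(w)/u_t(v)=e^{i\eta\phi_t}$ for every triangle, and (10) becomes

$$
\operatorname{Tr}M_p=(-1)^{\sum_ts_t}\exp\Big(i\eta\sum_ts_t\phi_t\Big).\tag{12}
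$$

Insert (12) and (8) into (5). The sum over $\eta$ gives twice a cosine, and we obtain (6). This proves the theorem. ∎

The argument applies equally to the opposite orientation of $\sigma$. That replaces $\eta$ by $-\eta$ and leaves the symbol unchanged.

### 3.3 State sum model

From now on $\kappa=1/(32\pi)$. For an oriented triangulated 4-manifold $\Delta$, possibly with boundary, the categorical weight of [1] is

$$
W_\Delta=\prod_{t\ \mathrm{interior}}\mu_T(T)\ \prod_{\tau\ \mathrm{interior}}(m\bar m)^{-1}\ \prod_\sigma\{l,s\}.
$$

The first formula in (8) gives $\mu_T(T)=2A_t$. Reversing the orientation of a tetrahedron reverses each $\epsilon$ in (9), so

$$
m\bar m=(-1)^{\sum_{t\subset\tau}s_t}.
$$

The sign $(-1)^{s_t}$ thus occurs once for each 4-simplex and once for each interior tetrahedron containing $t$. Around an interior triangle these alternate in a cycle, and their total number is even. Around a boundary triangle they form a chain that begins and ends with a 4-simplex, and the number is odd. Consequently

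$$
W_\Delta=(-1)^{\sum_{t\subset\partial\Delta}s_t}\prod_{t\ \mathrm{interior}}2A_t\ \prod_\sigma\frac{\cos\big(\sum_{t\subset\sigma}s_t\phi_t^\sigma\big)}{V_\sigma}.
$$

For a closed manifold this is (1), which completes the proof of the main result of [1].

The hexagon identity is a separate statement, quoted in [1] from [2] and rooted in Korepanov's work [8]. Normal coordinates give a short proof of it as well.

Split six vertices into two triangles $t$ and $t'$. The three 4-simplices containing $t$ form a ball $B_t$, whose only interior label is $s_t$. The $(3,3)$ Pachner move replaces it by the ball $B_{t'}$, which has the same boundary.

**Proposition.** *Fix the eighteen boundary spins. Then*

$$
\frac1{2\pi}\sum_{s_t}W_{B_t}=\frac1{2\pi}\sum_{s_{t'}}W_{B_{t'}}
$$

*as distributions in the fifteen squared lengths, on the open set where all six 4-simplices are Euclidean and nondegenerate.*

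*Proof.* Let $t=[abc]$, and call the other vertices $v_1,v_2,v_3$. Orient $B_t$ by $\sigma_j=(a,b,c,v_j,v_{j+1})$, with indices modulo 3. Write each cosine as half a sum over $\eta_j=\pm1$, and put $\beta_j=\eta_j\phi_t^{\sigma_j}\in\mathbb R/2\pi\mathbb Z$.

Fix the twelve lengths of the edges that meet $t$. They determine $\rho_j=|z_t(v_j)|$, and the length $l_j$ of the edge $v_jv_{j+1}$ satisfies

$$
l_j^2=\text{const}-2\rho_j\rho_{j+1}\cos\beta_j .
$$

So $\beta_j$ parametrizes the pairs $(l_j,\eta_j)$, and (11) gives $|dl_j^2/d\beta_j|=V_{\sigma_j}/A_t$. For a smooth test function $F$ of compact support in the stated open set,

$$
\int F\,W_{B_t}\prod_{15}dl^2=\int\frac{\prod_{12}dl^2}{(2A_t)^2}\int d^3\beta\ F\,\chi\,e^{is_t(\beta_1+\beta_2+\beta_3)} .
$$

Here $\chi$ collects the phases of the boundary triangles. It is independent of $s_t$ and smooth on the support of $F$.

By Fourier inversion, $\frac1{2\pi}\sum_{s_t}$ restricts the inner integral to $\beta_1+\beta_2+\beta_3=0$, with measure $d\beta_1d\beta_2$. These are exactly the triples that come from six points in $\mathbb R^4$, through $\beta_j=\arg z_t(v_{j+1})-\arg z_t(v_j)$. At such a configuration, (12) shows that $\chi$ is the product of the three traces and the three factors $(m\bar m)^{-1}$. The interior tetrahedra cancel, so $\chi=\prod_{\tau\subset\partial B_t}m_\tau$.

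Finally, apply (8) to $t$, and (7) with $k=3$ to each $v_j$. On rotation-invariant functions, Lebesgue measure on six points modulo translations is

$$
d^{20}p=\frac{2\pi^3A_t}{(16A_t)^3}\,2\pi\,d\beta_1d\beta_2\prod_{12}dl^2=\frac{\pi^4}{2^8}\,\frac{d\beta_1d\beta_2\prod_{12}dl^2}{(2A_t)^2}.
$$

Therefore

$$
\frac1{2\pi}\sum_{s_t}\int F\,W_{B_t}\prod_{15}dl^2=\frac{2^8}{\pi^4}\int d^{20}p\ F\prod_{\tau\subset\partial B_t}m_\tau .
$$

The right side depends only on the oriented boundary. Orienting $B_{t'}$ to induce the same boundary orientation gives the same expression for it. ∎

## 4 Outlook

Lemma 1 concerns a single tetrahedron, so its use is not limited to the boundary of a 4-simplex. Take any closed oriented triangulated 3-manifold, mapped into $\mathbb R^4$ with nondegenerate tetrahedra. Each triangle lies in two tetrahedra with opposite signs $\epsilon$, and the product of all the 2-intertwiners is again the right side of (10).

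It would be interesting to carry out the same calculation for the Poincaré 2-group. There the plane normal to a spacelike triangle is Lorentzian, and null coordinates are the natural replacement for $z_t$.
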